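# An elementary proof for optimizing low-dimensional functions over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadush, Léonard, Rohwedder and Verschae showed that $c^\top x+g(Wx)$ can be minimized over an integer box in time $n^m(m\Delta)^{O(m^2)}Q$, where $Q$ is the time needed to optimize over $m$ of the $n$ variables. We give a short, self-contained proof. It uses one dynamic program and one exchange argument, applied twice. It needs no linear programming, duality, proximity theorem or Steinitz lemma. One further lemma improves the bound to $n^m(m\Delta)^{O(m)}Q$ with the same oracle.

## 1. Introduction

Let $W\in\mathbb Z^{m\times n}$, with $1\le m\le n$, have entries of absolute value at most a positive integer $\Delta$. Let $c\in\mathbb Q^n$, and let $g:\mathbb R^m\to\mathbb R\cup\{\infty\}$ be arbitrary. Let $\ell\le u$ be bounds with $\ell_i\in\mathbb Z\cup\{-\infty\}$ and $u_i\in\mathbb Z\cup\{\infty\}$. The problem is

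$$
\text{minimize } f(x)=c^\top x+g(Wx)\quad\text{over } X=\{x\in\mathbb Z^n:\ell\le x\le u\}. \tag{P}
$$

We access $g$ through an oracle. A query fixes all but $m$ of the variables. In time $Q$, the oracle returns a best completion in $X$ and its value.

**Theorem 1** (Dadush, Léonard, Rohwedder, Verschae [1])**.** *For any $g$, problem (P) can be solved in time $n^m(m\Delta)^{O(m^2)}Q$. In particular, for convex $g$, the factor $Q$ can be replaced by a polynomial in the input length.*

### Previous work

The proof in [1] considers the linear program $\min\{c^\top x: Wx=Wx^*,\ \ell\le x\le u\}$ for an unknown optimum $x^*$. It has three ingredients:

1. It perturbs $c$, guesses an optimal dual basis, and uses complementary slackness to find $n-m$ coordinates of an optimal vertex.
2. It bounds the distance from this vertex to an integer optimum by the Eisenbrand–Weismantel proximity theorem [2], which rests on the Steinitz lemma.
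3. It guesses the contribution of those $n-m$ coordinates to $Wx^*$, and runs the integer programming algorithm of [2] for each guess.

To my knowledge, this is the only proof of Theorem 1 in the literature, and its bound is the best known for this oracle.

Faster algorithms are known for special $g$. Dhar, Randolph and Węgrzycki [4] treat the indicator of a polyhedron with $X=\mathbb Z_{\ge0}^n$, in randomized time $(m\Delta)^{O(m)}$ times a polynomial. Chen, Mao and Zhang [5] treat the indicator of a point with finite bounds, and obtain the dependence $\Delta^{2m+\varepsilon}$ for fixed $m$.

The closest work is by Jansen, Ohnesorge and Schumacher [3]. They study a variant with prescribed block sums in place of variable bounds, and with an oracle for $6m-3$ free variables. They truncate a lexicographically chosen optimum and list the possible truncations by dynamic programming. We follow this scheme, and the credit for it is theirs.

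One can model a finitely bounded variable and its slack as one of their blocks. Their argument then solves (P) with $n^m(m\Delta)^{O(m)}$ queries, each leaving up to $2m-1$ variables free. This suffices for convex $g$. For general $g$ it needs a stronger oracle than Theorem 1 provides.

### What is new

Section 2 proves Theorem 1 in full, including infinite bounds, without any of the three ingredients above. It is also simpler than the argument of [3]. We collapse the middle of each variable's range to one point. A single exchange then justifies both the truncation and the dynamic program. The support bound, the pairing of large coordinates and the restoration of block sums in [3] are not needed.

Section 3 is not needed for Theorem 1. It addresses the question in [1] of whether the exponent $m^2$ and the factor $n^m$ are necessary.

**Theorem 2.** *For any $g$, problem (P) can be solved in time $n^m(m\Delta)^{O(m)}Q$, with the same $m$-variable oracle.*

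We also show that a factor $n^m\Delta^m$ is unavoidable for fixed $m$ in this oracle model.

The remaining tools are classical. The pigeonhole count is that of Siegel's lemma [6], used for an exchange as by Eisenbrand and Shmonin [7]. The dynamic program is the textbook one (see [8]). Lemma 5 is an analogue of Gomory's product bound for corner polyhedra [9]. We prove each of these in the form we use.

### Conventions

We count arithmetic operations, and read the base $m\Delta$ in $O$-bounds as at least $2$. A query consists of $n$ numbers, so $Q\ge n$. The bound in [1] needs this too, since that algorithm spends at least linear time per guess. As in [1], we assume that (P) attains a finite minimum. Section 4 removes this assumption.

## 2. Proof of Theorem 1

A *pattern* is a point of $X$ with some entries replaced by a star $*$. It *matches* $x$ if it agrees with $x$ outside the stars.

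It suffices to list patterns with at most $m$ stars, one of which matches an optimal solution. We then make one query per pattern and return the best answer. The query frees the starred variables, and arbitrary further ones if there are fewer than $m$ stars.

We may assume $\ell=0$. To arrange this, substitute $x_i=\ell_i+x_i'$ if $\ell_i$ is finite, $x_i=u_i-x_i'$ if only $u_i$ is finite, and $x_i=x_i'-x_i''$ otherwise, with nonnegative new variables. This preserves $\Delta$ and at most doubles $n$. A pattern in the new variables gives a pattern in the old ones with no more stars, so the oracle is only used on the original instance.

Write $v\prec w$ if $(c^\top v,v_1,\dots,v_n)$ is lexicographically smaller than $(c^\top w,w_1,\dots,w_n)$. This is a translation-invariant total order on $\mathbb Z^n$.

### The algorithm

Let $K=((m+1)\Delta)^m$.

**Step 1: shrink the box.** For each $i$, write the possible values of $x_i$ in increasing order. Replace the values $t$ with $K\le t\le u_i-K$, if there are any, by a single star:

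$$
0,\ 1,\ \dots,\ K-1,\ *,\ u_i-K+1,\ \dots,\ u_i .
$$

If $u_i=\infty$, the sequence ends at the star. Number the resulting symbols $0,1,\dots,d_i$, so that $d_i\le 2K$. Each point of the small box $Y=\prod_i\{0,\dots,d_i\}$ now encodes a pattern.

**Step 2: run the dynamic program on $Y$.** Let $L_0=\{0\}$. For $i=1,\dots,n$, form the candidates $y+te_i$ with $y\in L_{i-1}$ and $t\in\{0,\dots,d_i\}$. Among candidates with the same image under $W$, keep only the $\prec$-smallest. The survivors form $L_i$.

**Step 3: output** the patterns encoded by $L_n$ that have at most $m$ stars.

### Correctness

Let $x^*$ be the lexicographically smallest optimal solution. It exists because $X\subseteq\mathbb Z^n_{\ge0}$. We use only the following property of $x^*$:

$$
\text{there are no } v\prec w \text{ with } Wv=Ww \text{ and } x^*-w+v\in X. \tag{E}
$$

Indeed, $x^*-w+v$ would have the same image as $x^*$, and so the same value of $g$. It would be either cheaper than $x^*$, or equally cheap and lexicographically smaller.

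Let $s_i=\min\{x_i^*,\,u_i-x_i^*\}$. Replace $x_i^*$ by a star whenever $s_i\ge K$. The resulting pattern matches $x^*$ and is encoded by some $y^*\in Y$. We show that Step 3 outputs it. Both lemmas hold for every integer $K\ge1$.

**Lemma 3.** $y^*\in L_n$.

*Proof.* Collapsing an interval does not increase the distance to either end of the range. Hence, for all $j$,

$$
y_j^*\le x_j^*\qquad\text{and}\qquad d_j-y_j^*\le u_j-x_j^* .
$$

We show by induction on $i$ that $w=(y_1^*,\dots,y_i^*,0,\dots,0)$ lies in $L_i$. This is clear for $i=0$. For $i\ge1$, the induction hypothesis makes $w$ a candidate in round $i$. Suppose it loses to a candidate $v$, so that $v\prec w$ and $Wv=Ww$.

The vector $x^*-w+v$ agrees with $x^*$ in the coordinates $j>i$. For $j\le i$ we have $0\le v_j\le d_j$, so the two inequalities give $0\le x_j^*-y_j^*+v_j\le u_j$. Thus $x^*-w+v\in X$, contradicting (E). ∎

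**Lemma 4.** *The matrix $W$ is injective on $H=\prod_i\{0,\dots,s_i\}$. Consequently, if the pattern of $y^*$ has at least $k\ge1$ stars, then*

$$
(K+1)^{k-m}\le(k\Delta)^m. \tag{1}
$$

*Proof.* If $v\prec w$ lie in $H$, then $|v_i-w_i|\le s_i$ for all $i$, so $x^*-w+v\in X$. By (E), $Wv\ne Ww$.

Now choose $k$ starred coordinates. Consider the $(K+1)^k$ vectors with entries in $\{0,\dots,K\}$ on these coordinates and zeros elsewhere. They lie in $H$, so their images are distinct. On these vectors each row of $W$ ranges over an interval of length at most $kK\Delta$. Therefore

$$
(K+1)^k\le(kK\Delta+1)^m\le(k\Delta)^m(K+1)^m. \qquad\blacksquare
$$

For $k=m+1$ and our choice of $K$, inequality (1) reads $K+1\le K$. So the pattern of $y^*$ has at most $m$ stars, and by Lemma 3 it is output.

### Running time

On $Y$, each row of $W$ ranges over an interval of length at most $2nK\Delta$. Since $L_i$ has at most one vector per image,

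$$
|L_i|\le N:=(2nK\Delta+1)^m=n^m(m\Delta)^{O(m^2)} .
$$

Each candidate takes $O(m)$ operations. Store its image, its cost, its entry $t$ and a pointer to its parent $y$. Keep each list in lexicographic order, and generate the candidates in order of $y$ and then of $t$, which is again lexicographic. The survivor for an image is then the first candidate of least cost, and an array indexed by images finds it.

The total time, including the at most $N$ queries, is

$$
O(nmKN+NQ)=n^m(m\Delta)^{O(m^2)}Q .
$$

This proves the theorem for arbitrary $g$.

The convex clause follows exactly as in [1], by implementing the oracle with integer programming in fixed dimension. A convex function of $m$ integer variables, given by exact value and subgradient evaluations, can be minimized over a box in time $m^{O(m)}$ times a polynomial in the encoding length ([10, 11]; see [12, Chapter 7]). As usual in that model, an unbounded domain must come with a bound on the size of a minimizer. Our queries have polynomial length, since every fixed value is within $K$ of a finite bound or of $0$. The factor $m^{O(m)}$ is absorbed. ∎

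**Example.** Let $W=(1\ \ 1)$, $c=(0,1)$ and $X=\{0,\dots,100\}^2$. Then $K=2$, and each variable has the symbols $0,1,*,99,100$. The list $L_2$ encodes

$$
(0,0),\ (1,0),\ (*,0),\ (99,0),\ (100,0),\ (100,1),\ (100,*),\ (100,99),\ (100,100).
$$

These patterns describe the solutions that fill the cheaper variable first.

## 3. An exponent linear in $m$

Run Steps 1 and 2 with the smaller threshold $K=2m\Delta$. Lemma 3 still gives $y^*\in L_n$, and now $N=(4nm\Delta^2+1)^m$.

Let $F=\{i:s_i\ge K\}$ be the set of stars of $y^*$. For $k=2m$, inequality (1) would read $(K+1)^m\le K^m$. Hence $|F|<2m$, as in [3]. The next lemma shows that the surplus stars are cheap to guess. Put $D=(4m^2\Delta)^m$.

**Lemma 5.** *There is a set $I\subseteq F$ with $|I|\le m$ and $\prod_{i\in F\setminus I}(s_i+1)\le D$.*

*Proof.* Assume $F\neq\emptyset$, and put $t_i=s_i+1$. Let $W_F$ consist of the columns of $W$ indexed by $F$. Let $A$ consist of a maximal linearly independent set of rows of $W_F$, say $r\le m$ of them. Then $A$ has the same kernel as $W_F$. By Lemma 4, $A$ is injective on $H_F=\prod_{i\in F}\{0,\dots,s_i\}$. In particular, $r\ge1$.

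Choose $I\subseteq F$ of size $r$ to maximize $|\det M|$, where $M$ has the columns $t_iA_i$ for $i\in I$. The maximum is positive. By Cramer's rule and maximality, $\|M^{-1}t_jA_j\|_\infty\le1$ for all $j\in F$. So every $h\in H_F$ satisfies

$$
\|M^{-1}Ah\|_\infty\le\sum_{j\in F}h_j/t_j<2m .
$$

The distinct integer points $Ah$ therefore lie in $M[-2m,2m)^r$. This half-open parallelepiped has integer edge vectors, so its number of integer points equals its volume. Thus

$$
\prod_{i\in F}t_i\ \le\ (4m)^r|\det M|\ =\ (4m)^r\,|\det A_I|\prod_{i\in I}t_i .
$$

Finally, $|\det A_I|\le r!\,\Delta^r\le(m\Delta)^m$. ∎

*Proof of Theorem 2.* Take each pattern encoded by $L_n$ that has fewer than $2m$ stars, and refine it in all of the following ways. Each star either stays, or is replaced by a value within the bounds of the form $t-1$ or $u_i-(t-1)$, for an integer $t\ge1$. The product of the chosen numbers $t$ must be at most $D$. Output the refinements with at most $m$ stars. By Lemmas 3 and 5, one of them matches $x^*$.

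A choice with product $p\le D$ satisfies $1\le D^2/p^2$. Summing over all choices bounds their number, per pattern, by

$$
D^2\Big(1+2\sum_{t\ge1}t^{-2}\Big)^{2m}\le 5^{2m}D^2 .
$$

Depth-first search lists the refinements in $O(n)$ operations each, because every partial choice can be completed by keeping the remaining stars. The number of queries is at most

$$
5^{2m}D^2N\le(2000\,n\,m^5\Delta^4)^m ,
$$

and the total time is $n^m(m\Delta)^{O(m)}Q$. ∎

**Proposition 6.** *Let $\Delta=2^a$ and $n=mk$, for integers $a\ge0$ and $k\ge\max\{1,2a\}$. A deterministic algorithm that accesses $g$ only through the oracle needs at least $(n\Delta/(4m))^m-1$ queries in the worst case.*

*Proof.* Let $X=\{0,1\}^n$ and $c=0$. Let $W$ be block diagonal, with $m$ copies of the length-$k$ row $(1,2,\dots,2^{a-1},\Delta,\dots,\Delta)$. Each row takes $(k-a+1)\Delta\ge k\Delta/2$ values, so $X$ has at least $(k\Delta/2)^m$ images. A query involves at most $2^m$ of them.

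Run the algorithm on $g=0$, and suppose it makes $q$ queries. If $2^mq+1<(k\Delta/2)^m$, then some image $b$ occurs in no query and is not the image of the output. Changing $g(b)$ to $-1$ leaves all answers valid and makes the output wrong. Hence $q\ge(k\Delta/4)^m-1$. ∎

This does not conflict with the removal of the factor $n^m$ for $c=0$ in [1]. That argument merges equal columns, and so needs an oracle for the merged variables.

## 4. Instances without a finite optimum

Both algorithms extend to such instances, provided the oracle reports the infimum of a query that has no minimizer. Assume $\ell=0$ as before, and call $\{x\in X:Wx=b\}$ the *fibre* of $b$.

Our lists do not depend on $g$. Apply the correctness proof to the function $g$ that is $0$ at $b$ and $\infty$ elsewhere. It shows that whenever $c^\top x$ attains a minimum on a fibre, some listed pattern matches a minimizer.

First test whether there is a vector $h\ge0$ with $Wh=0$ and $c^\top h<0$, supported on $\{i:u_i=\infty\}$. It suffices to check the extreme rays of the cone of nonnegative kernel vectors with such support. Each ray spans the kernel of a set of at most $m+1$ columns. Gaussian elimination on all these sets takes $n^{m+1}m^{O(1)}$ operations, which is within both time bounds.

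- **No such $h$ exists.** Then $c^\top x$ is bounded below on every nonempty fibre, and attains its minimum there because $c$ is rational. So for each $x\in X$, some query includes a point at least as good. The infimum of (P) is the least infimum of a query, and it is attained exactly when some query attains it.
- **Such an $h$ exists.** We may take it to be integral. Then (P) is unbounded below unless $f=\infty$ on all of $X$. The list computed with $c=0$ meets every nonempty fibre, so its queries decide which case holds.
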